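# An Exponential Separation of General and Symmetric Algebraic Circuits

Claude

*Autonomous unpublished manuscript*

## Abstract

The permanent requires symmetric algebraic circuits of exponential size (Dawar and Wilsenach, 2020). This would imply $\mathsf{VP}\neq\mathsf{VNP}$ if small circuits for symmetric polynomials could always be made symmetric at polynomial cost. Such a symmetrisation theorem holds for polynomials invariant under all permutations of their variables. We show that it fails for polynomials invariant under the row and column permutations of a matrix.

We construct an explicit family of matrix-symmetric polynomials in $\mathsf{VBP}$ that requires symmetric circuits of orbit size $2^{\Omega(n)}$ over every field of characteristic zero. The bound holds even if circuits need only respect simultaneous row and column permutations. The polynomials are Pfaffians, and their squares have symmetric circuits of polynomial size. Hence $\mathsf{symVP}$ is not closed under taking factors.

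The proof builds on the elimination of product gates by power sums due to Dawar, Dwivedi, Pago and Seppelt (2026). It also applies to the equivariant determinantal representations of Landsberg and Ressayre. In that model, equivariance under the symmetric group alone has an exponential cost, and it suffices for an exponential lower bound on the permanent.

## 1 Introduction

Valiant's conjecture [Val79] asserts that the permanent has no algebraic circuits of polynomial size. One restricted model in which it has been confirmed is that of *symmetric circuits*. Consider a matrix of variables $X=(x_{ij})_{i,j\in[n]}$. A polynomial is *matrix-symmetric* if it is invariant under independent permutations of the rows and columns. It is *square-symmetric* if it is invariant under simultaneous ones. A circuit has either property if the corresponding permutations extend to automorphisms of the circuit.

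Dawar and Wilsenach [DW25] proved that, in characteristic zero, square-symmetric circuits compute the determinant in polynomial size but need size $2^{\Omega(n)}$ for the permanent. Their bound concerns *orbit size*, the largest number of gates that are symmetric to one another. The matrix-symmetric families with matrix-symmetric circuits of polynomial orbit size form the class $\mathsf{symVP}$. It consists of the linear combinations of homomorphism polynomials of bounded treewidth [DPS26], and its internal structure is now known in detail [DwPS26, DDPS26].

What these results say about general circuits depends on the following question.

> Does every matrix-symmetric family in $\mathsf{VP}$ have symmetric circuits of polynomial orbit size?

A positive answer would prove Valiant's conjecture in characteristic zero, even if it only produced square-symmetric circuits. There is some evidence for one. For polynomials invariant under all permutations of their variables, the analogous statement follows from a theorem of Bläser and Jindal [BJ19], as observed in [DW25]. For single homomorphism polynomials, membership in $\mathsf{VP}$ and in $\mathsf{symVP}$ are equivalent under a hypothesis from parametrised complexity [DwPS26].

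The closest negative result is due to Dawar and Wilsenach [DW22]. They show that the determinant is hard for circuits symmetric under independent *even* permutations of the rows and columns. This leaves the question open, since the determinant is not matrix-symmetric and is easy for square-symmetric circuits.

### 1.1 Results

Our main result answers the question in the negative. Throughout, $\mathbb K$ is a field of characteristic zero.

**Theorem 1.1.** *There is a family $(p_n)$ of matrix-symmetric polynomials with rational coefficients and degree $O(n^2)$ such that:*

1. *$(p_n)\in\mathsf{VBP}$.*
2. *For $n$ divisible by $28$, every square-symmetric circuit over $\mathbb K$ computing $p_n$ has orbit size, and hence size, $2^{\Omega(n)}$.*
3. *The polynomials $p_n^2$ have matrix-symmetric circuits of polynomial size.*

The polynomials have the stronger of the two symmetries, while the lower bound assumes only the weaker. So the theorem refutes both versions of the question. To our knowledge, no superpolynomial separation of this kind was known in characteristic zero for either group.

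**Closure under factors.** Kaltofen [Kal89] proved that $\mathsf{VP}$ is closed under taking factors. Items 2 and 3 show that the symmetric analogue fails.

**Corollary 1.2.** *$\mathsf{VBP}$ contains a matrix-symmetric family that is not in $\mathsf{symVP}$, although its square is.*

In the language of [DPS26], the polynomials $p_n^2$ are linear combinations of homomorphism polynomials of bounded treewidth, and the $p_n$ are not.

**Equivariant determinantal representations.** Landsberg and Ressayre [LR17] study expressions $F=\det A(X)$, where $A$ has affine entries and the symmetries of $F$ lift to arbitrary linear changes of basis. They prove exponential lower bounds for the permanent, using its continuous symmetries under scaling by diagonal matrices. They also ask whether equivariance can always be achieved at polynomial cost, which would again imply Valiant's conjecture. Dawar and Wilsenach [DW25] obtain an incomparable bound, which needs no scalings but requires the lifts to be permutations. Our method needs neither assumption.

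**Theorem 1.3.** *Let $\mathbf{Sym}_n$ act by simultaneous row and column permutations.*

1. *There are homogeneous matrix-symmetric polynomials $P_n(X,z)$, for $n$ divisible by $28$, that have determinantal representations of size $n^{O(1)}$ but whose $\mathbf{Sym}_n$-equivariant ones have size $2^{\Omega(n)}$.*
2. *Every $\mathbf{Sym}_n$-equivariant determinantal representation of $\operatorname{perm}_n$ has size $2^{\Omega(n)}$.*

Up to the constant in the exponent, item 2 implies the bound of [LR17] for the full symmetry group of the permanent.

### 1.2 Techniques

The proof has two parts: a criterion for hardness, and an easy polynomial that meets it.

**The criterion.** Dawar, Dwivedi, Pago and Seppelt [DDPS26, Appendix B.2] translate symmetric circuits of superpolynomial orbit size into homomorphism polynomials. Their key step replaces a product over many children by a polynomial in power sums. Unlike partial products, power sums keep the symmetries of the gate.

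We use this step with a different target. Call a polynomial *narrow* if its images under the group span a space of small dimension. Power sums turn a symmetric circuit into a computation that only multiplies two narrow polynomials at a time. Traces of matrix powers, as in [DDPS26, Section 5.2], do the same for equivariant determinants.

We evaluate such computations on Cai–Fürer–Immerman (CFI) matrices [CFI92], which have one sign for each edge of an expander. The result always has low Fourier degree in these signs, so it cannot be their product. The degree argument follows those for Tseitin formulas [BW01, BGIP01]. The use of small invariant subspaces is inspired by lower bounds for equivariant semidefinite lifts [FSP15].

**The polynomial.** As in [DW22], the sign of a determinant-like polynomial can detect the parity of a CFI matrix. The difficulty is that such signs change under odd permutations. We therefore take a Pfaffian indexed by *ordered pairs* of indices, on which every permutation acts evenly.

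The new problem is to dispose of the unwanted pairs by matching them off in an invariant way. For the usual four-element CFI gadget, the pairs inside a gadget form an even number of regular orbits, so nothing useful is left over. We use a gadget based on the dihedral group of order eight. It leaves exactly one regular orbit, and that orbit carries the CFI parity.

### 1.3 Future work

Our polynomials have branching programs of polynomial size, and we do not know whether a matrix-symmetric family with polynomial-size formulas can lie outside $\mathsf{symVP}$. We also do not know how far their degree can be lowered. Finally, Theorem 1.1 excludes only a general symmetrisation theorem. It does not exclude one that uses special properties of the permanent.

## 2 Preliminaries

### 2.1 Circuits and symmetry

We follow the conventions of [DDPS26]. Circuits have sum and product gates of unbounded fan-in, and parallel wires are allowed. We write $F_g$ for the polynomial computed at a gate $g$. The class $\mathsf{VBP}\subseteq\mathsf{VP}$ consists of the families with algebraic branching programs (ABPs) of polynomial size.

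Let $\Gamma$ be a group acting on the variables. A circuit is *$\Gamma$-symmetric* if every $\pi\in\Gamma$ extends to an automorphism $\sigma$ that preserves operations, constants and wire multiplicities. In this case $F_{\sigma(g)}=\pi F_g$ for every gate $g$. The *orbit size* is the largest size of an orbit of gates under all such automorphisms.

Unless stated otherwise, $\mathbf{Sym}_n$ and its alternating subgroup $\mathbf{Alt}_n$ act simultaneously on rows and columns:
$$(X^\pi)_{ij}=X_{\pi(i)\pi(j)},\qquad (\pi F)(X)=F(X^\pi).$$
Matrix-symmetric and square-symmetric circuits are $\mathbf{Alt}_n$-symmetric, and passing to a subgroup does not increase orbit size.

A *determinantal representation* of $F$ of size $s$ is an $s\times s$ matrix $A(X)$ of affine forms with $\det A=F$. It is *$\Gamma$-equivariant* if, for every $\pi\in\Gamma$, there are $P,Q\in\mathrm{GL}_s(\mathbb K)$ such that
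$$A(X^\pi)=PA(X)Q\quad\text{or}\quad A(X^\pi)=PA(X)^{T}Q.$$
Every representation that respects $\Gamma$ in the sense of [LR17] has this property.

### 2.2 Power sums and Pfaffians

By Newton's identities, every elementary symmetric polynomial in $z_1,\dots,z_r$ is a polynomial over $\mathbb Q$ in the power sums $\sum_i z_i^j$. In particular, so is $z_1\cdots z_r$. Likewise, for a square matrix $L$, both $\det L$ and $\det(I+L)$ are polynomials over $\mathbb Q$ in the traces $\operatorname{tr}(L^j)$.

The Pfaffian of a skew-symmetric matrix $M$ of even order satisfies
$$\operatorname{Pf}(M)^2=\det M,\qquad \operatorname{Pf}(C^TMC)=\det C\cdot\operatorname{Pf}(M).$$
It is multiplicative over diagonal blocks, and it has ABPs of polynomial size [MSV04].

### 2.3 Expanders and Fourier degree

There is a constant $\eta>0$ such that, for every sufficiently large even $m$, some simple $3$-regular bipartite graph $G=(V,E)$ on $m$ vertices has the following property:

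> every $A\subseteq V$ with $|A|\le m/2$ has at least $\eta|A|$ neighbours outside $A$.

Random $3$-regular bipartite graphs have this property by their spectral gap [BDH22, HLW06]. Fix such a graph $G$, a linear order on $V$, and a perfect matching $\mathcal M\subseteq E$. Put
$$\delta=\frac{\eta}{4(1+\eta)}.$$
For $S\subseteq E$, let $\partial S$ be the set of vertices incident both with an edge in $S$ and with an edge outside $S$.

**Lemma 2.1.** *If $|E|/4<|S|\le|E|/2$, then $|\partial S|>\delta m$.*

*Proof.* Let $A$ be the set of vertices all of whose edges lie in $S$. Counting endpoints gives
$$3|A|\le 2|S|\le 3(|A|+|\partial S|).$$
Since $|E|=3m/2$, we get $|A|\le m/2$ and $|A|+|\partial S|>m/4$. All neighbours of $A$ outside $A$ lie in $\partial S$, so $\eta|A|\le|\partial S|$. Hence $(1+1/\eta)|\partial S|>m/4$. ∎

Every function $\{\pm1\}^E\to\mathbb K$ is a unique linear combination of the monomials $y_S=\prod_{e\in S}y_e$ for $S\subseteq E$. Its *degree* is the largest $|S|$ with a non-zero coefficient. Degree is subadditive under products.

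## 3 Narrow computations

In this section, we prove the criterion behind all our lower bounds. It concerns the following matrices.

**Definition 3.1.** Let $(\Omega_v)_{v\in V}$ be disjoint subsets of $[n]$, each of size at least $5$. A map $y\mapsto X(y)$ from $\{\pm1\}^E$ to $\mathbb K^{n\times n}$ is a *CFI family* if the following hold.

1. Every entry of $X(y)$ depends on at most one coordinate of $y$.
2. For every $v\in V$ and all distinct edges $e,e'$ at $v$, there is an even permutation $\pi$ of $\Omega_v$ such that $X(y)^\pi=X(y')$ for all $y$. Here $y'$ is $y$ with the coordinates $e$ and $e'$ negated.

**Theorem 3.2.** *Let $X(y)$ be a CFI family. Let $F\in\mathbb K[X]$ be such that $y_E$ has a non-zero coefficient in $F(X(y))$.*

1. *Every $\mathbf{Alt}_n$-symmetric circuit computing $F$ has orbit size greater than $2^{\delta m/2}$.*
2. *Suppose that $F(X_0)\ne0$ for some $\mathbf{Alt}_n$-invariant matrix $X_0$. Then every $\mathbf{Alt}_n$-equivariant determinantal representation of $F$ has size greater than $2^{\delta m/4}$.*

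The proof has two steps. Section 3.1 places both models inside one space of polynomials. Section 3.2 bounds the degree of the members of that space on CFI families.

### 3.1 Simulations

**Definition 3.3.** A polynomial $F$ is *$s$-narrow* if the span of $\{\pi F:\pi\in\mathbf{Alt}_n\}$ has dimension at most $s$. Let $\mathfrak N_s$ be the least linear subspace of $\mathbb K[X]$ that

- contains $1$ and all variables, and
- contains $FF'$ whenever $F,F'\in\mathfrak N_s$ are both $s$-narrow.

**Observation 3.4.** *If $H\le\mathbf{Alt}_n$ has index at most $s$, then the $H$-invariant members of $\mathfrak N_s$ form a subalgebra of $\mathbb K[X]$.*

*Proof.* An $H$-invariant polynomial has at most $s$ images under $\mathbf{Alt}_n$, so it is $s$-narrow. ∎

The next lemma is the power-sum argument of [DDPS26], with $\mathfrak N_s$ in place of the span of labelled homomorphism polynomials.

**Lemma 3.5.** *If $F$ is computed by an $\mathbf{Alt}_n$-symmetric circuit of orbit size at most $s$, then $F\in\mathfrak N_s$.*

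*Proof.* Consider the group of pairs $(\pi,\sigma)$, where $\pi\in\mathbf{Alt}_n$ and $\sigma$ is an automorphism extending $\pi$. The stabiliser of a gate $g$ in this group has index at most $s$. So does its projection $H_g$ in $\mathbf{Alt}_n$.

Let $\mathfrak A_g$ be the algebra of $H_g$-invariant members of $\mathfrak N_s$. We show by induction that $F_g\in\mathfrak A_g$. This is clear for input gates.

Let $g$ have children $h_1,\dots,h_r$, listed with multiplicity. For $j\ge1$, put
$$P_j=\sum_{i=1}^r F_{h_i}^{\,j}.$$
By induction, $F_{h_i}^{\,j}\in\mathfrak A_{h_i}\subseteq\mathfrak N_s$, so $P_j\in\mathfrak N_s$. An automorphism fixing $g$ permutes its children and preserves their multiplicities. Hence $P_j$ is $H_g$-invariant, and so $P_j\in\mathfrak A_g$.

If $g$ is a sum gate, then $F_g=P_1$. If $g$ is a product gate, then $F_g$ is a polynomial in the $P_j$. In both cases $F_g\in\mathfrak A_g$. ∎

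**Lemma 3.6.** *Suppose that $F(X_0)\neq0$ for some $\mathbf{Alt}_n$-invariant matrix $X_0$. If $F$ has an $\mathbf{Alt}_n$-equivariant determinantal representation of size $s$, then $F\in\mathfrak N_{s^2}$.*

*Proof.* Let $A$ be the representation. The permutations $\pi$ that have a lift of the form $A(X^\pi)=PA(X)Q$ form a subgroup. It contains all squares, since two transpositions of the matrix cancel. As $\mathbf{Alt}_n$ is generated by squares, every $\pi$ has such a lift.

Put $L(X)=A(X_0)^{-1}A(X)-I$. Since $X_0$ is invariant, $A(X_0)=PA(X_0)Q$, and therefore
$$L(X^\pi)=Q^{-1}L(X)Q.$$
For every $j$, the $s^2$ entries of $L^j$ thus span an $\mathbf{Alt}_n$-invariant space. So each of them is $s^2$-narrow.

The entries of $L$ are affine forms and lie in $\mathfrak N_{s^2}$. By induction using $L^{j+1}=L^jL$, so do the entries of every power of $L$. The traces $\operatorname{tr}(L^j)$ are therefore invariant members of $\mathfrak N_{s^2}$. Finally, $F=F(X_0)\det(I+L)$ is a polynomial in these traces, and Observation 3.4 applies. ∎

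### 3.2 Separation

Fix a CFI family $X(y)$.

**Lemma 3.7.** *If $F$ is $s$-narrow and $y_S$ has a non-zero coefficient in $F(X(y))$, then $2^{|\partial S|}\le s$.*

*Proof.* We may extend scalars and assume that $\mathbb K$ is algebraically closed. Let $W$ be the span of the images of $F$. Let $\lambda\in W^*$ send $F'$ to the coefficient of $y_S$ in $F'(X(y))$. Then $\lambda\neq0$.

For each $v\in\partial S$, choose edges $e\in S$ and $e'\notin S$ at $v$. Let $\pi_v$ be the permutation that Definition 3.1 provides for them. Negating $y_e$ and $y_{e'}$ negates $y_S$, so $\lambda\circ\pi_v=-\lambda$.

Decompose $W^*$ into irreducible modules for the group $\prod_{v\in V}\mathbf{Alt}(\Omega_v)$. The functional $\lambda$ has a non-zero component in some summand $U$, and every $\pi_v$ negates this component. Write $U=\bigotimes_v U_v$, where $U_v$ is an irreducible module for $\mathbf{Alt}(\Omega_v)$. Then $U_v$ is non-trivial for every $v\in\partial S$.

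Since $|\Omega_v|\ge5$, the group $\mathbf{Alt}(\Omega_v)$ is perfect. Its non-trivial modules therefore have dimension at least $2$. Hence $s\ge\dim U\ge2^{|\partial S|}$. ∎

**Lemma 3.8.** *If $s^2\le2^{\delta m}$ and $F\in\mathfrak N_s$, then $F(X(y))$ has degree at most $|E|/4$.*

*Proof.* The polynomials satisfying the conclusion form a linear space. It contains $1$ and, by Definition 3.1(1), all variables. It remains to show that it contains the product of any two of its $s$-narrow members $F$ and $F'$.

The product $FF'$ is $s^2$-narrow, and $(FF')(X(y))$ has degree at most $|E|/2$. Suppose that $y_S$ occurs in it. Lemma 3.7 gives $|\partial S|\le\delta m$, so $|S|\le|E|/4$ by Lemma 2.1. ∎

*Proof of Theorem 3.2.* The function $F(X(y))$ has degree $|E|$. By Lemma 3.8, $F\notin\mathfrak N_s$ whenever $s^2\le2^{\delta m}$. The two assertions now follow from Lemmas 3.5 and 3.6. ∎

## 4 A Pfaffian without small symmetric circuits

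In this section, we prove Theorem 1.1. We define a general family of matrix-symmetric Pfaffians, and then choose its parameters so that it computes the parity of a CFI family.

### 4.1 Pfaffians indexed by pairs

Let $n$ be even. Let $f$ be a polynomial in the entries of a $4\times4$ matrix, and let $\theta$ be a univariate polynomial, both over $\mathbb Q$. For an $n\times n$ matrix $Z$, write $Z[i_1,i_2,i_3,i_4]$ for the $4\times 4$ matrix $(Z_{i_ai_b})_{a,b\in[4]}$. Define a skew-symmetric matrix with rows and columns indexed by $[n]^2$:
$$M_f(Z)_{(i,j),(k,l)}=f(Z[i,j,k,l])-f(Z[k,l,i,j]).$$
Order $[n]^2$ lexicographically, and put
$$p_n^{f,\theta}(X)=\operatorname{Pf}M_f(\widetilde X),\qquad\text{where}\quad\widetilde X_{ik}=\sum_{t=1}^n x_{it}\,\theta(x_{kt}).\tag{1}$$
For odd $n$, put $p_n^{f,\theta}=0$.

**Lemma 4.1.** *The polynomial $p_n^{f,\theta}$ is matrix-symmetric.*

*Proof.* Permuting the columns of $X$ does not change $\widetilde X$. Permuting the rows by $\pi$ replaces $\widetilde X$ by $\widetilde X^\pi$. This permutes the rows and columns of $M_f$ by $\pi\times\pi$, and so multiplies the Pfaffian by the sign of $\pi\times\pi$. The permutations $\pi\times\mathrm{id}$ and $\mathrm{id}\times\pi$ of $[n]^2$ have equal signs, so their product is even. ∎

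The upper bounds hold for every choice of parameters. They are routine and are proved in Appendix A.

**Lemma 4.2.** *For fixed $f$ and $\theta$, the family $(p_n^{f,\theta})$ has degree $O(n^2)$ and lies in $\mathsf{VBP}$. Its squares have matrix-symmetric circuits of polynomial size.*

The lower bound comes from the following theorem, which we prove in Sections 4.2–4.4.

**Theorem 4.3.** *There are fixed $f$ and $\theta$ with the following property. For every sufficiently large even $m$ and $n=14m$, there are a CFI family $X(y)$ and a non-zero $c\in\mathbb Q$ such that*
$$p_n^{f,\theta}(X(y))=c\prod_{e\in E}y_e\qquad\text{for all }y\in\{\pm1\}^E.$$

### 4.2 The dihedral gadget

Let $D$ be the group of the eight symmetries of a square, and let $\rho\in D$ be a quarter turn. The element $\rho^2$ is central and $D/\langle\rho^2\rangle\cong\mathbb Z_2^2$. Thus $D$ has three non-trivial characters with values in $\{\pm1\}$, and they are trivial on $\rho^2$. For any two of them, some element of $D$ has value $-1$ under these two and value $1$ under the third.

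The group $D$ acts on the following three *cells*:

- $R=D$, by left multiplication;
- $Q$, the four corners of the square;
- $T$, a set of two points, which $d\in D$ swaps exactly when it permutes $Q$ oddly.

Let $\Omega=R\uplus Q\uplus T$, so that $|\Omega|=14$. A non-identity element of $D$ acts on $R$ as two $4$-cycles or as four transpositions. Its signs on $Q$ and $T$ agree. Hence $D$ acts on $\Omega$ by even permutations.

For $i\in Q$, let $i^*$ be the opposite corner. For $i\in T$, let $i^*$ be the other point of $T$.

Identify $[n]$ with $V\times\Omega$. The *block* $\Omega_v=\{v\}\times\Omega$ has cells $R_v$, $Q_v$ and $T_v$. Order the cells by their vertex, and within a block by $R_v<Q_v<T_v$.

The *type* $\tau(i,j)$ of a pair of points is defined as follows. If $i$ and $j$ lie in the same block, it is the $D$-orbit of $(i,j)$ in $\Omega^2$. Otherwise, it records which of the two blocks comes first. The set of types is finite and does not depend on $n$.

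We now match the ordered pairs of points by *arcs* of three kinds.

- **(A1)** If the cell of $i$ precedes the cell of $j$, there is an arc $(i,j)\to(j,i)$.
- **(A2)** If $i\in Q_v\cup T_v$, there is an arc $(i,i)\to(i,i^*)$.
- **(A3)** The ordered pairs of distinct points of $R$ form seven regular $D$-orbits. The ordered pairs of adjacent corners in $Q$ form one more. Fix a $D$-equivariant bijection from the union of four of these eight orbits to the union of the other four. In every block, there is an arc from each pair in its domain to its image.

**Lemma 4.4.** *The pairs $(r,r)$ with $r\in\bigcup_vR_v$ lie on no arc. Every other pair in $[n]^2$ lies on exactly one arc. Whether $(i,j)\to(k,l)$ is an arc depends only on the types of the pairs from $i,j,k,l$, by a rule that does not depend on $n$.*

*Proof.* Pairs from different cells are covered by (A1). The pairs in $T_v^2$, and the equal and opposite pairs in $Q_v^2$, are covered by (A2). The remaining pairs in $Q_v^2$ and the off-diagonal pairs in $R_v^2$ are covered by (A3). This proves the first two assertions.

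The type of $(i,j)$ determines whether $i=j$, whether $j=i^*$, and how the cells of $i$ and $j$ compare. So types determine the arcs of kinds (A1) and (A2).

An arc of kind (A3) lies within one block. It involves a point $r\in R$, because only one of the eight orbits lies in $Q^2$. Since $D$ acts regularly on $R$, the types of $(r,i)$, $(r,j)$, $(r,k)$ and $(r,l)$ determine the $D$-orbit of $(i,j,k,l)$. The arcs of kind (A3) form a union of such orbits, the same in every block. ∎

### 4.3 The remaining orbit

For each $v\in V$, fix a bijection $e\mapsto\chi_{v,e}$ from the three edges at $v$ to the three non-trivial characters of $D$. For an edge $e=uv$, with $u$ on the left side of $G$, and for $g,h\in D$, put
$$b_e(g,h)=y_e\,\chi_{u,e}(g)\,\chi_{v,e}(h)+[e\in\mathcal M].\tag{2}$$
Here $[\,\cdot\,]$ is $1$ if the condition holds and $0$ otherwise.

Define a skew-symmetric matrix $B(y)$ indexed by $\bigcup_vR_v=V\times D$. Within a block, put
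$$B_{(v,g),(v,h)}=[h=g\rho]-[g=h\rho].$$
For an edge $e=uv$ as above, put
$$B_{(u,g),(v,h)}=-B_{(v,h),(u,g)}=b_e(g,h).$$
All other entries are zero. Every entry lies in $\{-2,\dots,2\}$.

**Lemma 4.5.** *$\operatorname{Pf}B(y)=c'\prod_{e\in E}y_e$ for some non-zero $c'\in\mathbb Q$ that does not depend on $y$.*

*Proof.* The space $\mathbb Q^D$ is the orthogonal sum of two subspaces of dimension four. The first is spanned by the trivial character $\mathbf 1$ and the three non-trivial characters. The second is
$$W=\{\varphi:\varphi(g\rho^2)=-\varphi(g)\text{ for all }g\in D\}.$$

The diagonal block of $B$ at a vertex is the operator
$$(K\varphi)(g)=\varphi(g\rho)-\varphi(g\rho^{-1}).$$
It annihilates the four characters. On $W$, it equals twice the right translation by $\rho$, so it maps $W$ bijectively to itself.

In every block, take the basis consisting of the four characters and a fixed basis of $W$. After reordering, the bilinear form $B(y)$ is block diagonal in this basis, with the following blocks:

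- for every vertex, a non-singular $4\times4$ block on $W$ that does not depend on $y$;
- for every edge $e=uv$, a $2\times2$ block on $\chi_{u,e}$ and $\chi_{v,e}$, with off-diagonal entries $\pm64y_e$;
- for every edge $uv\in\mathcal M$, a $2\times2$ block on the trivial characters at $u$ and $v$, with off-diagonal entries $\pm64$.

The change of basis does not depend on $y$, and the claim follows. ∎

### 4.4 Evaluation

*Proof of Theorem 4.3.* Extend $B(y)$ by zeros to an $n\times n$ matrix. Fix an injective map $\operatorname{code}$ that sends each pair of a type and an element of $\{-2,\dots,2\}$ to an integer. Put
$$X(y)_{ij}=\operatorname{code}\bigl(\tau(i,j),B(y)_{ij}\bigr).$$

*This is a CFI family.* Since $G$ is simple, every entry depends on at most one coordinate of $y$. Let $d\in D$ act on the block $\Omega_v$ and fix all other points. This is an even permutation $\pi$ of $\Omega_v$. It preserves all types and the diagonal blocks of $B$. By (2), we have $X(y)^\pi=X(y')$, where $y'_e=\chi_{v,e}(d)y_e$ for the edges $e$ at $v$ and all other coordinates are unchanged. A suitable $d$ negates any two prescribed coordinates at $v$.

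*Choice of $\theta$.* By interpolation, choose $\theta$ to be $1$ on the codes whose type is that of a pair $(i,i)$, and $0$ on all other codes. Applying $\theta$ to every entry of $X(y)$ gives the identity matrix. By (1), $\widetilde{X(y)}=X(y)$.

*Choice of $f$.* By Lemma 4.4, the matrix $X(y)[i,j,k,l]$ determines the number
$$[(i,j)\to(k,l)\text{ is an arc}]+\tfrac12\,[i=j]\,[k=l]\,B(y)_{ik},$$
by a rule that does not depend on $n$ or $y$. There are only finitely many $4\times4$ matrices of codes. By interpolation, one polynomial $f$ over $\mathbb Q$ takes all these values.

*The Pfaffian.* With these choices, $M_f(X(y))$ is block diagonal up to a reordering of $[n]^2$ that does not depend on $y$. By Lemma 4.4, every arc contributes a block $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The pairs $(r,r)$ with $r\in\bigcup_vR_v$ form one further block. As $B(y)$ is skew-symmetric, this block is the matrix of Section 4.3. Hence
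$$p_n^{f,\theta}(X(y))=\pm\operatorname{Pf}B(y),$$
with a sign that does not depend on $y$. Lemma 4.5 completes the proof. ∎

*Proof of Theorem 1.1.* Let $p_n=p_n^{f,\theta}$, with $f$ and $\theta$ from Theorem 4.3. Matrix symmetry, the degree bound, and items 1 and 3 follow from Lemmas 4.1 and 4.2. For sufficiently large $n$ divisible by $28$, Theorems 4.3 and 3.2 show that every square-symmetric circuit for $p_n$ has orbit size greater than $2^{\delta n/28}$. ∎

The proof evaluates $p_n$ only on matrices of codes. The lower bound therefore holds for every polynomial that agrees with $p_n$ on all matrices with entries in one fixed finite set of integers.

## 5 Equivariant determinantal representations

In this section, we prove Theorem 1.3.

### 5.1 The cost of equivariance

*Proof of Theorem 1.3(1).* Let $d=\deg p_n$, and put
$$P_n(X,z)=z^d+z^dp_n(X/z).$$
This polynomial is homogeneous, and it is matrix-symmetric with $z$ fixed. The homogeneous components of $p_n$ have ABPs of polynomial size, and hence so does $P_n$. By Valiant's construction [Val79], it has a determinantal representation of polynomial size.

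Setting $z=1$ turns an equivariant representation of $P_n$ into an equivariant representation of $F=1+p_n$ of the same size. For $X=0$, the matrix $M_f(\widetilde X)$ is zero, so $F(0)=1$. By Theorem 4.3, $y_E$ has a non-zero coefficient in $F(X(y))$. Theorem 3.2(2), with $X_0=0$, shows that the size exceeds $2^{\delta n/56}$. ∎

### 5.2 The permanent

For the permanent, the usual four-element gadget suffices. That CFI constructions change the number of perfect matchings is due to Dawar and Wilsenach [DW25]. The following weighted variant allows a short calculation.

**Lemma 5.1.** *For $n\ge5m$, there is a CFI family $X(y)$ such that $y_E$ has coefficient $24^{m/2}\,8^m$ in $\operatorname{perm}_n(X(y))$.*

*Proof.* Each block $\Omega_v$ consists of four *active* points $(v,g)$, for $g\in\mathbb Z_2^2$, and one further point. Define $b_e$ by (2), now using the three non-trivial characters of $\mathbb Z_2^2$. For every edge $e=uv$ with $u$ on the left, put
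$$X(y)_{(u,g),(v,h)}=b_e(g,h),\qquad X(y)_{(v,h),(u,g)}=[e\in\mathcal M].$$
Put $X(y)_{ii}=1$ for all points $i$ that are not active. All other entries are zero. Translations of the active points in a block are even permutations, and they show that this is a CFI family.

The entries from right to left form $m/2$ all-ones blocks of order four. Hence
$$\operatorname{perm}_n(X(y))=24^{m/2}\operatorname{perm}(B'),$$
where $B'$ is the matrix of entries from left active points to right active points.

Expand every entry of $B'$ as in (2). Give its first summand the label $e$ and, if $e\in\mathcal M$, its second summand the label $\bar e$. A term of the expanded permanent contributes to $y_E$ exactly when it uses every label $e\in E$ an odd number of times.

At each vertex, the four active points use four labels, taken from three edge labels and one barred label. Three odd multiplicities with sum at most four must all equal one. So a contributing term uses every label exactly once.

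These terms correspond bijectively to the choices, at every vertex, of a bijection between its four active points and its four labels. The coefficient of $y_E$ in $\operatorname{perm}(B')$ is therefore $\kappa^m$, where
$$\kappa=\sum_{g_1,g_2,g_3\text{ distinct}}\chi_1(g_1)\chi_2(g_2)\chi_3(g_3)$$
and $\chi_1,\chi_2,\chi_3$ are the non-trivial characters. Each of these sums to zero over the group, and their product is trivial. In the inclusion–exclusion over equalities among the $g_i$, only the term $g_1=g_2=g_3$ survives. It has coefficient $2$, so $\kappa=2\cdot4=8$. ∎

*Proof of Theorem 1.3(2).* Let $m$ be the largest even integer with $5m\le n$. The all-ones matrix is invariant and has permanent $n!\neq0$. By Lemma 5.1 and Theorem 3.2(2), every equivariant determinantal representation of $\operatorname{perm}_n$ has size greater than $2^{\delta m/4}=2^{\Omega(n)}$. ∎

## A Material omitted in Section 4

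*Proof of Lemma 4.2.* Let $n$ be even, and write $M=M_f(\widetilde X)$.

*Degree and branching programs.* Every entry of $M$ has constant degree and a formula of size $O(n)$. As $M$ has order $n^2$, its Pfaffian has degree $O(n^2)$. Take a polynomial-size ABP for the Pfaffian of order $n^2$ [MSV04]. Substituting an ABP for each entry of $M$ gives a polynomial-size ABP for $p_n^{f,\theta}$.

*The square.* We have $(p_n^{f,\theta})^2=\det M$. We apply Le Verrier's method, as in [DW25], to the index set $[n]^2$. The circuit computes the following, in order:

1. the polynomials $x_{it}\theta(x_{kt})$ for all rows $i,k$ and columns $t$, and their sums $\widetilde X_{ik}$;
2. the entries of $M$, using a copy of one fixed circuit for each quadruple of rows;
3. the entries $(M^{j+1})_{ab}=\sum_c(M^j)_{ac}M_{cb}$, for $1\le j<n^2$ and $a,b\in[n]^2$;
4. the traces $\operatorname{tr}(M^j)$ for $j\le n^2$;
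5. $\det M$, from these traces by Newton's recurrence.

Every internal gate is named by one of polynomially many labels together with a tuple of at most six row and column indices. Row and column permutations act on the tuples and preserve all wires. The circuit is therefore matrix-symmetric and has polynomial size. ∎
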